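\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Measurable selections for the split square]{Measurable selections for the split square:\\ a short proof of Banakh's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuum Hypothesis, split interval, measurable selection, usco multimap, antichain}
\subjclass{54C65, 54F05, 54H05, 03E50}

\begin{document}
\begin{abstract}
Let $P:\ddot\II^2\to\II^2$ be the projection of the split square onto the unit square. We give a short elementary proof of Banakh's theorem that the Continuum Hypothesis is equivalent to the existence of a Borel selection of $P^{-1}$, and also to the existence of an $F_\sigma$-measurable one. The proof needs no extension theorem for monotone functions. It also closes a gap in the $F_\sigma$ part of the original preprint.
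\end{abstract}
\maketitle

\section{Introduction}

A {\em multimap} $\Phi:X\multimap Y$ between topological spaces attaches a set $\Phi(x)\subset Y$ to each $x\in X$, and a {\em selection} of $\Phi$ is a function $s:X\to Y$ that picks a point $s(x)$ from each $\Phi(x)$. We call $s$ {\em Borel-measurable} if the preimages of all open sets are Borel, and {\em $F_\sigma$-measurable} if they are $F_\sigma$-sets. ``Countable'' means ``at most countable''.

If $f$ is a continuous map of a compact Hausdorff space $K$ onto a metrizable space, then the multimap $f^{-1}$ is {\em usco}, that is, upper semicontinuous with non-empty compact values. It has an $F_\sigma$-measurable selection when $K$ is metrizable, by Kuratowski and Ryll-Nardzewski \cite{KRN}, and more generally when $K$ is fragmentable, by Hansell, Jayne and Talagrand \cite{HJT} (see \cite[Theorem 2]{Ban}). Banakh found a very simple $f$ for which the question is independent of ZFC.

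Write $\II=[0,1]$. The set $\ddot\II=\II\times\{0,1\}$, ordered lexicographically and given the order topology, is the {\em split interval}. We abbreviate its points $\langle x,i\rangle$ to $x_i$ and consider the projections
$$p:\ddot\II\to\II,\;\; x_i\mapsto x,\qquad\mbox{and}\qquad P:\ddot\II^2\to\II^2,\;\;\langle x_i,y_j\rangle\mapsto\langle x,y\rangle.$$

\begin{theorem}[Banakh {\cite[Theorem 4]{Ban}}]\label{t:main} Each of these statements implies the other two:
\begin{enumerate}
\item $P^{-1}:\II^2\multimap\ddot\II^2$ admits a Borel-measurable selection;
\item $P^{-1}:\II^2\multimap\ddot\II^2$ admits an $F_\sigma$-measurable selection;
\item $\w_1=\mathfrak c$.
\end{enumerate}
\end{theorem}

Since $F_\sigma$-sets are Borel, $(2)\Ra(1)$. We obtain $(1)\Ra(3)$ in Lemma~\ref{l:notCH} and $(3)\Ra(2)$ in Lemma~\ref{l:CH}. The only result quoted in these proofs is that an uncountable Borel subset of the plane has cardinality $\mathfrak c$ \cite[13.6]{Kechris}.

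Our proof of $(1)\Ra(3)$ is a condensed form of the one in \cite{Ban}, where the idea is credited to Yves Cornulier. The simplification concerns the harder implication $(3)\Ra(2)$. In \cite{Ban} it involves Borel extensions of monotone functions, obtained from the Lavrentiev Theorem, a separate treatment of the boundary of the square, and a covering argument in seven claims. We keep the idea of listing monotone sets in type $\w_1$ and classifying a point by the first set that contains it. The extension lemmas and the case analysis are both replaced by Lemma~\ref{l:cover}, a variant of \cite[Claim 11]{Ban} proved in a few lines. It places the points missed by a countable family of quadrants in an antichain {\em determined by that family}. So only $\mathfrak c$ antichains have to be listed, and nothing has to be extended.

That antichains govern the Lindel\"of property in powers of the Sorgenfrey line is known from Gruenhage and Nyikos \cite[Theorem 6.9]{GN} and Burke and Moore \cite[Lemma 3.2]{BM}; we do not use their results. The passage from countable to finite sections in Lemma~\ref{l:part} is a classical device from the decomposition theorems of Sierpi\'nski \cite{Sier} and Davies \cite{Dav}. This step has no counterpart in \cite{Ban}, but some such step is needed: Remark~\ref{r:gap} shows that the selection defined there is not $F_\sigma$-measurable. All our references to \cite{Ban} concern the arXiv text.

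\section{Quadrants of a selection}

Let $\le_1$ be the usual order of $\II$ and $\le_0$ its reverse. Each {\em type} $t=ij\in\{00,01,10,11\}$ gives a partial order on $\II^2$:
$$\langle x,y\rangle\le_{t}\langle x',y'\rangle\quad\mbox{iff}\quad x\le_i x'\mbox{ and }y\le_j y'.$$
Put $\up_t z=\{w\in\II^2:z\le_t w\}$ and $\up_t S=\bigcup_{z\in S}\up_t z$. Call a subset of $\II^2$ {\em increasing} (resp.\ {\em decreasing}) if $(x-x')(y-y')$ is positive (resp.\ negative) for any two distinct points $\langle x,y\rangle$, $\langle x',y'\rangle$ in it. The $\le_t$-{\em antichains}, i.e., the sets of pairwise $\le_t$-incomparable points, are the decreasing sets if $t\in\{00,11\}$ and the increasing sets if $t\in\{01,10\}$.

Every point $x_i\in\ddot\II$ is the end of the ray
$$R(x_i)=\{x_i\}\cup p^{-1}\big[\{x'\in\II:x<_i x'\}\big],$$
which is open because $R(x_0)=(\leftarrow,x_1)$ and $R(x_1)=(x_0,\to)$. The sets $R(x_i)\cap p^{-1}[J]$, with $J$ an open neighborhood of $x$ in $\II$, form a neighborhood base at $x_i$. This includes the cases $x=0$ and $x=1$.

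To give a selection $s$ of $P^{-1}$ is the same as to partition $\II^2$ into the four (possibly empty) sets
$$Z_{ij}=\{\langle x,y\rangle\in\II^2:s(x,y)=\langle x_i,y_j\rangle\}.$$
Define the {\em quadrant} of a point $z=\langle x,y\rangle\in Z_{ij}$ by $Q_z=s^{-1}[R(x_i)\times R(y_j)]$. The above descriptions of the rays and of the neighborhood bases give, respectively:
\begin{itemize}
\item[(Q1)] if $z\in Z_t$, then $z\in Z_t\cap\up_t z\subset Q_z\subset\up_t z$;
\item[(Q2)] if $U\subset\ddot\II^2$ is open and $z\in s^{-1}[U]$, then $B\cap Q_z\subset s^{-1}[U]$ for some neighborhood $B$ of $z$ in $\II^2$.
\end{itemize}

\section{Selections of $P^{-1}$ under the negation of CH}

The first lemma needs no assumption on $\mathfrak c$.

\begin{lemma}\label{l:anti} If a selection $s$ of $P^{-1}$ is Borel-measurable, then $L\cap Z_t$ is countable for every type $t$ and every closed $\le_t$-antichain $L\subset\II^2$.
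\end{lemma}

\begin{proof} By (Q1), every set $E\subset L\cap Z_t$ equals $L\cap\bigcup_{z\in E}Q_z$. The union here is the preimage of an open set, so $E$ is Borel. Were the Borel set $L\cap Z_t$ uncountable, it would have cardinality $\mathfrak c$ and hence $2^{\mathfrak c}$ subsets, all of them Borel. But $\II^2$ has only $\mathfrak c$ Borel subsets.
\end{proof}

\begin{lemma}\label{l:notCH} Under $\w_1<\mathfrak c$, no selection of $P^{-1}$ is Borel-measurable.
\end{lemma}

\begin{proof} Suppose that some selection is. Take a set $\Omega\subset[\frac12,\frac32]$ of cardinality $\w_1$. By Lemma~\ref{l:anti}, the lines $x+y=a$, $a\in\Omega$, together contain at most $\w_1$ points of $Z_{00}\cup Z_{11}$. As $\w_1<\mathfrak c$, some line $y-x=b$ with $b\in[0,\frac12]$ misses all these points. Then its uncountably many points $\langle\frac{a-b}2,\frac{a+b}2\rangle\in\II^2$, $a\in\Omega$, lie in $Z_{01}\cup Z_{10}$, contrary to Lemma~\ref{l:anti}.
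\end{proof}

\section{Selections of $P^{-1}$ under the Continuum Hypothesis}

For a type $t$ and a set $S\subset\II^2$, let $M_t(S)$ be the set of $\le_t$-maximal elements of $\II^2\setminus\up_t S$. Like any set of maximal elements, it is a $\le_t$-antichain.

\begin{lemma}\label{l:cover} For every type $t$, every set $E\subset\II^2$ has a countable subset $S$ with $E\subset\up_t S\cup M_t(S)$.
\end{lemma}

\begin{proof} Let $G$ be the union of the segments $\{q\}\times\II$ and $\II\times\{q\}$ over all rational $q\in\II$. On each of these segments, the non-empty traces of the sets $\up_t z$, $z\in E$, are intervals containing one and the same end of the segment, so countably many of them have the same union as all of them. Hence $G\cap\up_t E\subset\up_t S$ for some countable $S\subset E$.

Let $z\in E$ and $z<_t w$. Some coordinate is non-constant on the straight segment from $z$ to $w$, so this segment contains a point $v\in G$. From $z\le_t v\le_t w$ we get first $v\in\up_t S$ and then $w\in\up_t S$. Thus $z$ either belongs to $\up_t S$ or is maximal in its complement.
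\end{proof}

\begin{lemma}\label{l:part} Under $\w_1=\mathfrak c$, there is a partition $\II^2=Z_{11}\cup Z_{01}\cup Z_{10}$ such that
\begin{itemize}
\item[(a)] $Z_t\cap M_t(S)$ is countable for every $t\in\{11,01,10\}$ and every countable $S\subset\II^2$;
\item[(b)] $Z_{01}$ has finitely many points on each vertical line, and $Z_{10}$ has finitely many points on each horizontal line.
\end{itemize}
\end{lemma}

\begin{proof} Let $\F$ consist of the segments $\{x\}\times\II$ and $\II\times\{x\}$ for $x\in\II$, and of the sets $M_t(S)$ for all types $t$ and all countable $S\subset\II^2$. This is a cover of $\II^2$ of cardinality $\mathfrak c$, so we can write $\F=\{F_\alpha:\alpha<\w_1\}$. Color the decreasing members of $\F$ red and the others blue. A blue set is increasing, vertical or horizontal, so it shares at most one point with any red set.

Give each point of $\II^2$ the color of the first $F_\alpha$ containing it. If a point of $F_\alpha$ differs in color from $F_\alpha$, then it lies in one of the countably many sets $F_\beta$, $\beta<\alpha$, of the opposite color. Therefore
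\begin{itemize}
\item[$(*)$] all but countably many points of any $F\in\F$ have the color of $F$.
\end{itemize}

Consider the graph on $\II$ in which $x$ and $y$ are joined if $\langle x,y\rangle$ or $\langle y,x\rangle$ is red. By $(*)$, applied to the vertical and horizontal segments, each vertex has countably many neighbors. So the connected components are countable, and there is a function $n:\II\to\w$ that is injective on each of them. Let $Z_{11}$ be the set of blue points, and let
$$Z_{01}=\{\langle x,y\rangle\mbox{ red}:n(y)\le n(x)\},\qquad Z_{10}=\{\langle x,y\rangle\mbox{ red}:n(x)<n(y)\}.$$
The two coordinates of a red point lie in one component, so (b) follows from the choice of $n$. An infinite set $M_t(S)$ is red for $t=11$ and blue for $t\in\{01,10\}$, so (a) follows from $(*)$.
\end{proof}

\begin{lemma}\label{l:CH} Under $\w_1=\mathfrak c$, the selection $s$ of $P^{-1}$ given by the partition from Lemma~\ref{l:part} (with $Z_{00}=\emptyset$) is $F_\sigma$-measurable.
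\end{lemma}

\begin{proof} We start with the quadrants.

\begin{claim}\label{cl:Q} Each quadrant $Q_z$ is an $F_\sigma$-set.
\end{claim}

\begin{proof} The set $s^{-1}[R(x_i)\times\ddot\II]$ is the union of the open set $\{x'\in\II:x<_i x'\}\times\II$ and the set $s^{-1}[\{x_i\}\times\ddot\II]$. By (b), the latter is a finite or cofinite subset of the segment $\{x\}\times\II$. So $s^{-1}[R(x_i)\times\ddot\II]$ is an $F_\sigma$-set, and by symmetry so is $s^{-1}[\ddot\II\times R(y_j)]$. A quadrant is an intersection of two such sets.
\end{proof}

Now let $U\subset\ddot\II^2$ be open, and fix a countable base $\B$ of $\II^2$. By (Q1) and (Q2), $s^{-1}[U]$ is the union of the countably many sets
$$E_{B,t}=\{z\in B\cap Z_t:B\cap Q_z\subset s^{-1}[U]\},\qquad B\in\B,\;\;t\in\{11,01,10\}.$$
It therefore suffices to insert an $F_\sigma$-set between each $E=E_{B,t}$ and $s^{-1}[U]$. Take a countable $S\subset E$ as in Lemma~\ref{l:cover}. The set $D=E\setminus\up_t S$ is contained in $Z_t\cap M_t(S)$, so it is countable by (a). Since $E\subset B\cap Z_t$, property (Q1) gives
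$$E\subset D\cup\bigcup_{z\in S}(B\cap Q_z)\subset s^{-1}[U],$$
and the set in the middle is an $F_\sigma$-set by Claim~\ref{cl:Q}.
\end{proof}

Theorem~\ref{t:main} is now proved. The following remark explains why the red points had to be divided between two types.

\begin{remark}\label{r:gap} The selection in \cite[Lemma 8]{Ban} satisfies $\II^2=Z_{11}\cup Z_{10}$. No selection $s$ with this property is $F_\sigma$-measurable. Otherwise, for each $y\in\II$ the segment $H_y=\II\times\{y\}$ would be the union of the two $F_\sigma$-sets
$$H_y\cap Z_{1j}=H_y\cap s^{-1}[\ddot\II\times R(y_j)],\qquad j\in\{0,1\}.$$
By the Baire Theorem, one of them contains $J\times\{y\}$ for a non-empty open interval $J$ with rational ends. The same $j$ and $J$ serve for all $y$ in an uncountable set $Y$, so $J\times Y\subset Z_{1j}$. Every segment $J\times\{y\}$ meets a line of slope $1$ with rational intercept, so one such line contains uncountably many points of $Z_{1j}$. The same is true for slope $-1$, and one of these two conclusions contradicts Lemma~\ref{l:anti}.

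The step that fails in \cite{Ban} is the equality $s^{-1}\big[[x_1,a_0)\times[y_1,b_0)\big]=[x,a)\times[y,b)$: the preimage omits the points of $Z_{10}$ on the bottom side of the rectangle. Condition (b) of Lemma~\ref{l:part} makes the set of such points finite.
\end{remark}

\end{document}
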